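\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bp}{\mathbf p}
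\newcommand{\bq}{\mathbf q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}

\title{Linear relations in the inverse of a mixed matrix and reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the first part of this paper, we determine all affine-linear relations among the entries of the inverse of a nonsingular mixed matrix, over any field. Three explicit families generate them, and a closed formula counts them. This strengthens a theorem of Kuhrs, Telek and Vassena, which locates the zero entries for layered mixed matrices in combinatorial canonical form. It also gives the kernel of the differential of the principal minor map at every square matrix.

In the second part, we consider reaction networks that may have conserved quantities. We list all kinetics-independent linear identities among their steady-state responses, and we characterize when the reduced Jacobian determinant factors.
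\end{abstract}

\maketitle

\section{Introduction}

A matrix is called \emph{mixed} if it is the sum of a matrix over a field $\K$ and a \emph{sparse generic} matrix, whose nonzero entries are distinct variables. It is \emph{layered}, or an \emph{LM-matrix}, if each column is purely numeric or purely symbolic. Murota showed that a nonsingular LM-matrix has a finest block triangular form, its \emph{combinatorial canonical form} (CCF), and that the inverse of each diagonal block has no zero entry \cite[Thms.~4.4.4 and 4.5.4]{Mur00}. Kuhrs, Telek and Vassena \cite[Thm.~A]{KTV26} recently found the zero pattern of the whole inverse. If $\bar L$ is in CCF, with blocks $M_1,\dots,M_p$ and block order $\preceq$, then $\bar L^{-1}[M_a,M_b]$ has no zero entry when $M_a\preceq M_b$, and is zero otherwise.

A zero entry is the simplest linear relation that an inverse can satisfy. Here we determine \emph{all} $\K$-linear combinations of the entries of $L^{-1}$ that are constant. We do this for every nonsingular mixed matrix $L$, which need be neither layered nor in canonical form.

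The statement needs some terminology. After an affine change of each variable we may write $L=L_0-T$, where $T$ is sparse generic and $L_0$ is an invertible matrix over $\K$. Put
\[
H=L_0^{-1},\qquad Z=L_0L^{-1}L_0-L_0=T+THT+THTHT+\cdots .
\]
The affine relations among the entries of $L^{-1}$ correspond bijectively to the linear relations among the entries of $Z$. Let $\cD$ be the directed graph whose vertices are the rows and the columns of $L$. It has a \emph{variable arc} $i\to j$ for each variable $t_{ij}$ and an arc $j\to i$ whenever $H_{ji}\ne0$.

A \emph{component} is a strongly connected component of $\cD$ with more than one vertex. The variable arcs inside a component $K$, regarded as undirected edges, split $K$ into connected pieces. We call these \emph{clusters} and denote their number by $c_K$. A partition $\cX$ of $K$ into at least two unions of clusters, with row sets $I_a$ and column sets $J_a$, is \emph{symmetric} if there are vectors $p_a,q_a$ and scalars $s_{ab}=s_{ba}$ such that
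\begin{equation}\label{eq:sym}
H[J_a,I_b]=s_{ab}\,p_aq_b^\top\qquad\text{for all }a\ne b .
\end{equation}
Let $\mathfrak X$ be the set of symmetric partitions, of all components, that have at least three parts and no proper symmetric refinement.

\begin{theoremintro}[All linear relations in the inverse]\label{thm:A}
Let $L$ be a nonsingular mixed matrix over any field. Written in terms of $Z$, the affine relations among the entries of $L^{-1}$ are exactly the linear combinations of the following.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item \emph{Zeros:} $Z_{ij}=0$, if $\cD$ has no path from $i$ to $j$.
\item \emph{Traces:} $\sum_{j\in J_P}(HZ)_{jj}=\sum_{i\in I_P}(ZH)_{ii}$, for each cluster $P$ with rows $I_P$ and columns $J_P$.
\item \emph{Reciprocity:} $q_a^\top Z[I_a,J_b]\,p_b=q_b^\top Z[I_b,J_a]\,p_a$, for any two parts of a symmetric partition.
\end{enumerate}
The entries of $Z$ span a $\K$-vector space of dimension
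\begin{equation}\label{eq:dim}
\#\{(i,j)\mid \text{row } i\leadsto \text{column } j\}\;-\;\sum_K(c_K-1)\;-\;\sum_{\cX\in\mathfrak X}\binom{|\cX|-1}{2}.
\end{equation}
\end{theoremintro}

It is easy to check that these relations hold; the content of the theorem is that there are no others. Cor.~\ref{cor:ccf} recovers \cite[Thm.~A]{KTV26} and shows that, for a matrix in CCF, the block order accounts precisely for (R1). The other two families carry information that the block order does not, see Example~\ref{ex:lm}.

For diagonal $T$, the relations form the kernel of the differential of the map sending $H$ to its principal minors. The fibers of this map were studied by Engel and Schneider \cite{ES80}, Hartfiel and Loewy \cite{HL84,Loe86} and Al Ahmadieh \cite{AlA23}, and were described in general by Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR24}. That description is set-theoretic and does not give the kernel, which can be much larger than the fiber. The kernel is also the null space of the Fisher information of a determinantal point process. It was determined for symmetric matrices and symmetric directions in \cite{BMRU17}, and the nonsymmetric case was partially treated in \cite{GBDK19}. To our knowledge, Cor.~\ref{cor:pm} is its first complete description.

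Our proof borrows three ideas from this literature: passing to a generic inverse with no zero entries, splitting along cuts of rank one, and using only minors of order at most four together with the \emph{rank-one extension property} of Aravind et al.~\cite{ACG26}. The main additional step is Lemma~\ref{lem:split}, which finds a cut compatible with a given relation.

The motivation in \cite{KTV26} comes from reaction networks, whose steady-state responses to perturbations form the inverse of a mixed matrix. That paper excludes conserved quantities, for which the matrix is in general no longer layered, and names them as a direction for future work. Thm.~\ref{thm:A} covers this case as well.

\begin{theoremintro}\label{thm:B}
Consider a reaction network, possibly with conserved quantities, whose reduced symbolic Jacobian determinant is not zero. Every kinetics-independent affine identity among its concentration and flux responses is a linear combination of the steady-state, conservation and summation relations, the law of localization, one trace identity for each cluster, and the reciprocity relations.
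\end{theoremintro}

The vanishing responses in the presence of conserved quantities were characterized by Hirono, Gupta and Khammash \cite{HGK23}. We compare the results at the end of Sec.~\ref{sec:identities}. In Prop.~\ref{prop:factor} we also extend the factorization criterion of \cite{KTV26} to this setting.

Sec.~\ref{sec:mixed} proves Thm.~\ref{thm:A} and derives the two corollaries. Sec.~\ref{sec:RN} treats reaction networks. Sec.~\ref{sec:comp} shows that the relations can be computed in deterministic polynomial time, and Sec.~\ref{sec:disc} discusses the limits of the results.

\medskip
\noindent\textbf{Notation.} The submatrix of $L$ with rows $I$ and columns $J$ is $L[I,J]$. We write $u\leadsto v$ if there is a directed path, possibly of length zero, from $u$ to $v$. A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal.

\section{Mixed matrices}\label{sec:mixed}

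\subsection{Walks and components}
Let $\cR$ and $\cC$ be the sets of rows and columns, and let $V\subseteq\cR\times\cC$ be the set of positions of the variables. For $x=(i(x),j(x))\in V$ we write $t_x$ for the variable and $\partial_x$ for the corresponding derivative. The determinant of a nonsingular mixed matrix has degree at most one in each variable, so it is nonzero at some point of $\{0,1\}^V$. Moving this point to the origin gives the form $L=L_0-T$ over any field.

For the proof, we allow an arbitrary matrix $H\in\K^{\cC\times\cR}$ and put
\begin{gather*}
Y=(\Id-HT)^{-1}H=H(\Id-TH)^{-1},\qquad Z=T(\Id-HT)^{-1},\\
\Rel(H)=\{B\in\K^{\cC\times\cR}\mid \tr(BZ)=0\}.
\end{gather*}
Note that $HZ=YT$ and $ZH=TY$. The graph $\cD$, its clusters and its symmetric partitions are defined as in the introduction.

If $H=L_0^{-1}$, then $L^{-1}=Y=H+HZH$. Since $Z$ vanishes at $t=0$, the function $\tr(BL^{-1})$ is constant if and only if $HBH\in\Rel(H)$. Thus Thm.~\ref{thm:A} is a special case of the following.

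\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
For every $H\in\K^{\cC\times\cR}$, the space $\Rel(H)$ is spanned by the relations \textnormal{(R1)--(R3)}, and its codimension is \eqref{eq:dim}.
\end{theorem}

The rest of this subsection and the next three are devoted to the proof. We first reduce to one component. Give the arcs of $\cD$ the weights $t_{ij}$ and $H_{ji}$. As power series, $Z_{ij}$ and $Y_{ji}$ are the sums of the weights of all walks from $i$ to $j$ and from $j$ to $i$, respectively. Call a pair $(i,j)\in\cR\times\cC$ \emph{crossing} if $i\leadsto j$ but $j\not\leadsto i$. Part (i) below is a standard path criterion, cf.~\cite{AC81}.

\begin{lemma}\label{lem:walks}
\textnormal{(i)} We have $Z_{ij}\neq0$ if and only if $i\leadsto j$, and $Y_{ji}\neq0$ if and only if $j\leadsto i$.

\textnormal{(ii)} A matrix $B$ lies in $\Rel(H)$ if and only if $B_{ji}=0$ for all crossing pairs $(i,j)$ and $B[J_K,I_K]\in\Rel(H[J_K,I_K])$ for every component $K$, with rows $I_K$ and columns $J_K$.
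\end{lemma}

\begin{proof}
(i) Let $\gamma$ be a shortest path from $u$ to $v$. A walk from $u$ to $v$ with the same monomial has the same length and the same vertex set, because each inner vertex lies on a variable arc. It is therefore a shortest path, and it visits the vertices in order of their distance from $u$. So it equals $\gamma$, and the monomial of $\gamma$ does not cancel.

(ii) A walk from a row to a column begins and ends with a variable arc, so its monomial determines its vertex set and its length. A walk between two vertices of a component stays inside it. Hence the contributions to $\tr(BZ)$ of the individual components and of the crossing pairs involve disjoint sets of monomials, and they must vanish separately.

It remains to show that the crossing contribution is nonzero if $B_{ji}\ne0$ for some crossing pair $(i,j)$. Choose such a pair at minimum distance and a shortest path $\gamma$ from $i$ to $j$. It has an arc $u\to v$ with $v\not\leadsto u$. Let $U_1$ consist of the vertices of $\gamma$ up to $u$, and $U_2$ of the others. There is no arc from $U_2$ to $U_1$, and $u\to v$ is the only arc from $U_1$ to $U_2$.

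Let $\gamma'$ be a walk with the monomial of $\gamma$ that joins a crossing pair $(i',j')$ with $B_{j'i'}\neq0$. By minimality, $\gamma'$ is a shortest path. It must run through all of $U_1$, then $u\to v$, then all of $U_2$. So $i'\in U_1$ has distance $|U_1|-1$ from $u$, which forces $i'=i$. Likewise $j'=j$. By the argument for (i), $\gamma'=\gamma$, and the monomial does not cancel.
\end{proof}

In (R2), a term $H_{ji}Z_{ij}$ in which only one of $i,j$ lies in the component of $P$ is a multiple of a relation (R1). So it suffices to prove Thm.~\ref{thm:main} for each component separately.

\subsection{Trace and reciprocity relations}
In this subsection $\cD$ consists of a single component. Then $Y$ has no zero entry, by Lemma~\ref{lem:walks}(i). Put $F=\K(t)$. The relations (R2) span the space
\[
\mathcal T(H)=\{D_\cC H-HD_\cR\},
\]
where $D_\cR\oplus D_\cC$ runs over the diagonal matrices that are constant on each cluster. For a symmetric partition $\cX$, let $\bp$ and $\bq$ be the block diagonal matrices with columns $p_a$ and $q_a$, and put $s_{aa}=0$. Then \eqref{eq:sym} reads $H=\Delta+\bp s\bq^\top$, where $\Delta$ is the block diagonal part of $H$. The relations (R3) for $\cX$ span
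\[
\mathcal A(H,\cX)=\{\bp\,\sigma\,\bq^\top\mid\sigma\text{ alternating}\}.
\]
We use the same definitions for matrices over $F$, with the same clusters.

\begin{lemma}\label{lem:transport}
\textnormal{(i)} The matrix $H$ has the same symmetric partitions over $\K$ and over $F$, and $\mathcal A(H,\cX)$ does not depend on the factorization \eqref{eq:sym}.

\textnormal{(ii)} The spaces $\mathcal T(H)$ and $\mathcal A(H,\cX)$ are contained in $\Rel(H)$.

\textnormal{(iii)} The matrices $H$ and $Y$ have the same symmetric partitions. Over $F$, the bijection
\[
\Psi(B)=(\Id-HT)^{-1}B\,(\Id-TH)^{-1}
\]
maps $\mathcal T(H)$ onto $\mathcal T(Y)$ and $\mathcal A(H,\cX)$ onto $\mathcal A(Y,\cX)$.
\end{lemma}

\begin{proof}
(i) By strong connectivity, $H[J_a,\cR\setminus I_a]$ and $H[\cC\setminus J_a,I_a]$ are nonzero. They determine $p_a$ and $q_a$ up to scalars, so these vectors can be chosen over $\K$, with a possibly nonsymmetric $s$. Dividing each $p_a$ by $\lambda_a\neq 0$ makes $s$ symmetric exactly when $\lambda_as_{ab}=\lambda_bs_{ba}$ for all $a,b$. The graph of pairs with $s_{ab}\ne0$ is connected. So a solution is unique up to a common factor, and it can be taken over $\K$ if it exists over $F$. The remaining freedom is to scale $p_a$ and $q_a$ by the same factor, or all $p_a$ by a common factor. Neither changes $\mathcal A(H,\cX)$.

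(ii) and (iii). From $D_\cR T=TD_\cC$ we get
\[
\tr(D_\cC HZ)=\tr(D_\cC YT)=\tr(D_\cR TY)=\tr(D_\cR ZH)
\]
and $\Psi(D_\cC H-HD_\cR)=D_\cC Y-YD_\cR$. This proves the claims about $\mathcal T$.

Let $\cX$ be symmetric for $H$. The matrix $T$ is block diagonal with respect to $\cX$. Define
\[
\bp'=(\Id-\Delta T)^{-1}\bp,\qquad \bq'^\top=\bq^\top(\Id-T\Delta)^{-1},\qquad \Gamma=\bq^\top T\bp'=\bq'^\top T\bp .
\]
Then $\bp',\bq'$ are block diagonal and $\Gamma$ is diagonal. Since $\det(\Id-HT)=\det(\Id-\Delta T)\det(\Id-s\Gamma)$, the inverse $\Lambda=(\Id-s\Gamma)^{-1}$ exists. The matrices $\Lambda s$ and $\Gamma\Lambda$ are symmetric. Direct multiplication gives
\[
(\Id-HT)^{-1}\bp=\bp'\Lambda,\qquad \bq^\top(\Id-TH)^{-1}=\Lambda^\top\bq'^\top .
\]
Hence $\bq^\top Z\bp=\Gamma\Lambda$ is symmetric, which is (R3). Moreover,
\begin{align*}
Y-\Delta(\Id-T\Delta)^{-1}&=(\Id-HT)^{-1}(H-\Delta)(\Id-T\Delta)^{-1}=\bp'(\Lambda s)\bq'^\top,\\
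\Psi(\bp\sigma\bq^\top)&=\bp'(\Lambda\sigma\Lambda^\top)\bq'^\top .
\end{align*}
So $\cX$ is symmetric for $Y$, and $\Psi$ maps $\mathcal A(H,\cX)$ onto $\mathcal A(Y,\cX)$.

For the converse, note that $H=(\Id+YT)^{-1}Y$, and apply the same computation to $(Y,-T)$. It needs only that $\Id+YT$ and its block diagonal part are invertible. Both are regular at $t=0$, with value $\Id$.
\end{proof}

\subsection{Matrices without zero entries}\label{sec:dense}
In this subsection $V$ is any finite set, $F$ is any field, and $G\in F^{V\times V}$ has no zero entry. A partition of $V$ is \emph{symmetric} if $G[X_a,X_b]=s_{ab}p_aq_b^\top$ for distinct parts, with $s$ symmetric. A partition \emph{separates} a triple if the three elements lie in different parts.

Choose a \emph{root} $0\in V$ and put $V^*=V\setminus\{0\}$. For distinct $x,y\in V^*$ let
\[
g_{xy}=\frac{G_{xy}}{G_{x0}G_{0y}} .
\]
The pair $xy$ is \emph{red} if $g_{xy}\neq g_{yx}$. A set $U\subseteq V^*$ is a \emph{module} if, for each $z\in V^*\setminus U$, neither $g_{xz}$ nor $g_{zx}$ depends on $x\in U$. Equivalently, $G[U,V\setminus U]$ and $G[V\setminus U,U]$ have rank at most one. Modules, and forcing arguments like those below, go back to Gallai \cite{Gal67}.

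\begin{lemma}\label{lem:refine}
\textnormal{(i)} A partition $X_0,\dots,X_k$ with $0\in X_0$ is symmetric if and only if $X_1,\dots,X_k$ and their union are modules, and no red pair joins two of $X_1,\dots,X_k$.

\textnormal{(ii)} If two symmetric partitions separate a common triple, their common refinement is symmetric.
\end{lemma}

\begin{proof}
(i) The module conditions say that a factorization exists with some matrix $s$. Scale the $p_a$ so that $s_{a0}=s_{0a}$. Then $g_{xy}/g_{yx}=s_{ab}/s_{ba}$ for $x\in X_a$ and $y\in X_b$, where $a,b\geq 1$ are distinct.

(ii) Let the triple be $0,x_1,x_2$. Let $U,U'$ be the unions of the non-root parts of the two partitions $\cX,\cX'$. If modules $U_1,U_2$ intersect, then $U_1\cap U_2$ and $U_1\cup U_2$ are modules. So is $U_1\setminus U_2$ when $U_2\not\subseteq U_1$: its elements have the same labels towards $U_1\cap U_2$ as towards an element of $U_2\setminus U_1$.

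The non-root parts of the refinement have the form $X\cap X'$, $X\setminus U'$ or $X'\setminus U$, for non-root parts $X\in\cX$ and $X'\in\cX'$. Both $U$ and $U'$ contain $x_1,x_2$, while no part does. Hence these sets, and their union $U\cup U'$, are modules.

Let $x,y$ lie in different non-root parts of the refinement, say in different parts of $\cX'$. If both lie in $U'$, then $xy$ is not red. Otherwise we may assume $x\in U\setminus U'$ and $y\in U'$. Some $x_\nu$ lies in a different part of $\cX$ than $x$, so $xx_\nu$ is not red. Since $U'$ is a module containing $y$ and $x_\nu$, the pair $xy$ is not red either. Now apply (i).
\end{proof}

Now let $\beta\in F^{V\times V}$ be alternating, and put
\[
\theta_{xyz}=\frac{G_{xy}G_{yz}G_{zx}}{G_{yx}G_{zy}G_{xz}},\qquad \omega_{xyz}=\beta_{xy}+\beta_{yz}+\beta_{zx},\qquad \omega_{xy}=\omega_{0xy}.
\]
Then $\theta_{0xy}=g_{xy}/g_{yx}$, and
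\begin{equation}\label{eq:cocycle}
\theta_{xyz}=\theta_{0xy}\theta_{0yz}\theta_{0zx},\qquad \omega_{xyz}=\omega_{xy}+\omega_{yz}+\omega_{zx}.
\end{equation}
We have $\omega=0$ if and only if $\beta_{xy}=\epsilon_x-\epsilon_y$ for some $\epsilon\in F^V$. The pair $xy$ is \emph{blue} if $\omega_{xy}\ne0$. Both colors depend on the root.

\begin{definition}\label{def:adm}
The pair $(G,\beta)$ is \emph{admissible} if the following hold, with (D2) and (D3) required for every choice of root.
\begin{enumerate}[label=(D\arabic*)]
\item $(\theta_{xyz}-1)\,\omega_{xyz}=0$ for all distinct $x,y,z\in V$.
\item $\sum g_{xy}g_{yz}(\omega_{xy}+\omega_{yz})=0$, where the sum runs over the six orderings $(x,y,z)$ of any three elements of $V^*$.
\item For distinct $x,y,z,w\in V^*$,
\begin{align*}
g_{xz}=g_{yz}\ &\Longrightarrow\ (g_{xw}-g_{yw})(g_{wz}-g_{xz})=0,\\
g_{zx}=g_{zy}\ &\Longrightarrow\ (g_{wx}-g_{wy})(g_{zw}-g_{zx})=0.
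\end{align*}
\end{enumerate}
\end{definition}

Condition (D3) is a local form of the rank-one extension property of \cite{ACG26}. Admissibility passes to principal submatrices. We assume it for the rest of this subsection. By (D1), no pair is both red and blue.

\begin{lemma}[Triangle Lemma]\label{lem:triangle}
Let $xy$ be red and $yz$ blue. Then one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $xz$ is blue, $\omega_{xz}=\omega_{yz}$ and $g_{xz}=g_{yz}$;
\item $xz$ is red, $g_{xy}=g_{xz}$ and $g_{yx}=g_{zx}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $xz$ is not red. Then $\theta_{xyz}\ne1$ by \eqref{eq:cocycle}, so $\omega_{xyz}=0$, that is, $\omega_{xz}=\omega_{yz}$. Now (D2) reads
$\omega_{yz}(g_{xy}-g_{yx})(g_{yz}-g_{xz})=0$, which gives (a).

Suppose $xz$ is red. Then $\omega_{xyz}=\omega_{yz}\neq0$, so $\theta_{xyz}=1$, that is, $g_{xy}/g_{yx}=g_{xz}/g_{zx}\neq1$. Now (D2) reads $\omega_{yz}g_{yz}(g_{xy}-g_{yx}-g_{xz}+g_{zx})=0$. These two equations give (b).
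\end{proof}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Suppose that for some root there are a red pair and a blue pair. Then, for a possibly different root, there is a module $U$ with $2\le|U|\le|V|-2$ such that $\omega_{xz}$ does not depend on $x\in U$, for each $z\in V^*\setminus U$.
\end{lemma}

\begin{proof}
\emph{Step 1: for some root, there are a red pair and an element $k$ joined to both of its ends by blue pairs.}
Suppose first that some red pair $xy$ meets a blue pair $yz$. In case (a) of Lemma~\ref{lem:triangle}, take $k=z$. In case (b), the quantities $\theta_{z0x}-1$, $\omega_{z0y}$ and $\omega_{zxy}$ are nonzero. So we take the root $z$, the red pair $0x$, and $k=y$.

If no red pair meets a blue pair, take a red pair $xy$ and a blue pair $zk$. The four pairs between them have no color. By \eqref{eq:cocycle}, $\theta_{zxy}\neq1$ and $\omega_{zxk}=\omega_{zyk}\ne0$, so the root $z$ works.

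Fix this root and this $k$. Consider the graph of red pairs on the set $\{x\mid xk\text{ is blue}\}$, and let $X$ be a connected component with at least two elements.

\emph{Step 2: each $z\in V^*\setminus X$ is of one of two types.}
\begin{enumerate}[label=(\Roman*)]
\item All pairs $xz$ with $x\in X$ are red, and $g_{xz},g_{zx}$ do not depend on $x$.
\item None of these pairs is red, and $\omega_{xz}$ does not depend on $x\in X$. If it is nonzero, then $g_{xz}$ does not depend on $x$ either.
\end{enumerate}
If no pair $xz$ is red, (II) follows by applying Lemma~\ref{lem:triangle} along the red pairs of $X$.

Suppose $xz$ is red for some $x\in X$. Then $z\neq k$, and $zk$ is not blue because $z\notin X$. Lemma~\ref{lem:triangle} for $zx$ and $xk$ shows that $zk$ is red and
\begin{equation}\label{eq:labels}
g_{xz}=g_{kz},\qquad g_{zx}=g_{zk}.
\end{equation}
Since $X$ is connected, (I) follows once we show that $yz$ is red whenever $y\in X$ and $xy$ is red. Assume it is not. Lemma~\ref{lem:triangle} for $zk$ and $ky$ shows that $yz$ is blue and that $g_{yz}=g_{zy}=g_{yk}=g_{ky}=:c$. Lemma~\ref{lem:triangle} for $xy$ and $yz$ then gives $g_{xy}=g_{xz}$ and $g_{yx}=g_{zx}$. By \eqref{eq:labels}, we may apply (D3) to $(x,k,z,y)$. This yields $(g_{xz}-c)^2=0=(g_{zx}-c)^2$, although $xz$ is red, a contradiction.

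\emph{Step 3: the module.} Put
\[
U=X\cup\{w\in V^*\setminus X\mid g_{xw}\text{ is not constant for }x\in X\}.
\]
By Step 2, we have $k\notin U$, so $2\le|U|\le|V|-2$. Also by Step 2, the pairs between $X$ and $U\setminus X$ have no color, and $g_{xz},g_{zx},\omega_{xz}$ are constant in $x\in X$ for each $z\in V^*\setminus U$.

Let $w\in U\setminus X$ and $z\in V^*\setminus U$. Since $X$ is connected, it contains a red pair $xy$ with $g_{xw}\ne g_{yw}$, and hence $g_{wx}\neq g_{wy}$. By (D3), $g_{wz}=g_{xz}$ and $g_{zw}=g_{zx}$. Thus $U$ is a module.

It remains to show $\omega_{wz}=\omega_{xz}$. Changing the root to $z$ replaces $g_{uv}$ by $g_{uv}/(g_{uz}g_{zv}G_{z0}G_{0z})$. For $u,v\in\{x,y,w\}$ the denominator is always the same. So for the root $z$ it is still true that $xy$ is red, that $xw$ and $yw$ are not red, and that $g_{xw}\neq g_{yw}$. By Lemma~\ref{lem:triangle}, $xw$ is not blue for the root $z$. Returning to the old root, $0=\omega_{zxw}=\omega_{wz}-\omega_{xz}$.
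\end{proof}

Call a partition $\cX$ \emph{adapted} if the value of $\omega$ on a separated triple depends only on the three parts. Let $\omega^\cX$ equal $\omega$ on the triples separated by $\cX$, and zero on the others.

\begin{prop}\label{prop:dense}
If $(G,\beta)$ is admissible, then $\omega=\sum_\cX\omega^\cX$ for some finite family of adapted symmetric partitions $\cX$.
\end{prop}

\begin{proof}
We use induction on $|V|$. If there is no blue pair, then $\omega=0$. If there is no red pair, the partition into singletons is symmetric by Lemma~\ref{lem:refine}(i), and it suffices.

Otherwise take the root and the module $U$ from Lemma~\ref{lem:split}, and fix $x_0\in U$. Let $\pi_1\colon V\to U\cup\{0\}$ send $V\setminus U$ to $0$, and let $\pi_2\colon V\to(V\setminus U)\cup\{x_0\}$ send $U$ to $x_0$. Both maps fix all other elements, and both targets are smaller than $V$. By \eqref{eq:cocycle} and the choice of $U$, on a triple with at least two elements in $U$ we have $\omega=\omega\circ\pi_1$ and $\omega\circ\pi_2=0$. On the remaining triples the roles are exchanged. Hence $\omega=\omega\circ\pi_1+\omega\circ\pi_2$.

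Apply the induction hypothesis to the two principal submatrices, and take the preimages of the resulting partitions under $\pi_\nu$. Since $U$ is a module, there are scalars with $G_{xy}=\lambda_x\mu_yG_{\pi_\nu(x)\pi_\nu(y)}$ whenever $\pi_\nu(x)\ne\pi_\nu(y)$. So the preimages are symmetric. On a triple separated by a preimage, $\pi_\nu$ is injective, and therefore $\omega=\omega\circ\pi_\nu$ there. So the preimages are adapted, and their functions $\omega^\cX$ sum to $\omega$.
\end{proof}

\subsection{Completeness of the relations}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:walks}, we may assume that $\cD$ is a single component, with $c$ clusters. Let $F=\K(t)$, and define $G\in F^{V\times V}$ by $G_{xy}=Y_{j(x)\,i(y)}$. Every vertex lies on a variable arc, so $G$ arises from $Y$ by repeating rows and columns. It has no zero entry. We identify each cluster with its set of variables. The symmetric partitions for $Y$ are then the symmetric partitions for $G$ whose parts are unions of clusters.

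From $\partial_wY=Y(\partial_wT)Y$ we obtain the identity behind the transitivity theorem of Brehm and Fiedler \cite{BF18}:
\begin{equation}\label{eq:derivative}
\partial_wG_{xy}=G_{xw}G_{wy}.
\end{equation}
Let $B\in\Rel(H)$, and put $\beta_{xy}=\Psi(B)_{j(x)\,i(y)}/G_{xy}$.

\emph{Step 1: $(G,\beta)$ is admissible.} Replace $H$ by $H+\varepsilon B$, where $\varepsilon^2=0$. This turns $Y$ into $Y+\varepsilon\Psi(B)$, and $G_{xy}$ into $G^\varepsilon_{xy}=G_{xy}(1+\varepsilon\beta_{xy})$. The matrix $G^\varepsilon$ also satisfies \eqref{eq:derivative}. Since $\partial_xZ=(\Id-TH)^{-1}(\partial_xT)(\Id-HT)^{-1}$, we have
\[
0=\partial_x\tr(BZ)=\Psi(B)_{j(x)\,i(x)} .
\]
So $\beta_{xx}=0$ for all $x$. For any root, $G^\varepsilon_{00}$ and all its derivatives are therefore free of $\varepsilon$. By \eqref{eq:derivative}, its derivatives with respect to one, two and three further variables are
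\[
G^\varepsilon_{0x}G^\varepsilon_{x0},\qquad \sum G^\varepsilon_{0x}G^\varepsilon_{xy}G^\varepsilon_{y0},\qquad \sum G^\varepsilon_{0x}G^\varepsilon_{xy}G^\varepsilon_{yz}G^\varepsilon_{z0},
\]
where the sums run over all orderings. The coefficient of $\varepsilon$ in the first shows that $\beta$ is alternating. The second gives (D1). The third gives (D2), after division by $\prod_{v\in\{x,y,z\}}G_{0v}G_{v0}$.

For (D3), suppose $g_{xz}=g_{yz}$, that is, $G_{xz}G_{y0}-G_{yz}G_{x0}=0$. Apply $\partial_w$ and divide by $G_{x0}G_{y0}G_{w0}G_{0w}G_{0z}$. The result is
\[
g_{xw}g_{wz}+g_{xz}g_{yw}-g_{yw}g_{wz}-g_{yz}g_{xw}=0,
\]
which is the first implication. The second follows by transposition.

\emph{Step 2: passing to clusters.} Write $\omega=\sum\omega^\cX$ as in Prop.~\ref{prop:dense}. If two variables $x,x'$ share a column of $T$, their rows in $G$ agree, and so do their rows in $\beta$. If they share a row of $T$, the same holds for their columns. Since $\beta$ is alternating, in both cases $\beta_{xy}=\beta_{x'y}$ for all $y$. Consequently $\beta$ vanishes within each cluster, $\omega_{xx'z}=0$, and $\omega_{xyz}=\omega_{x'yz}$.

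Suppose such $x,x'$ lie in different parts $X_a,X_b$ of one of the partitions $\cX$. By the last two equations, merging these parts gives an adapted partition with the same function $\omega^\cX$. The equality of two rows or columns of $G$ gives a scalar $\lambda$ with $s_{ad}=\lambda s_{bd}$ for all $d\ne a,b$. So the merged partition is symmetric, with vectors $(\lambda p_a,p_b)$ and $(\lambda q_a,q_b)$. We repeat this and discard partitions with fewer than three parts, for which $\omega^\cX=0$. In the end, all parts are unions of clusters.

\emph{Step 3: spanning.} Under entrywise division by $Y$, the space $\mathcal T(Y)$ corresponds to the matrices $(\epsilon_x-\epsilon_y)$ with $\epsilon$ constant on clusters. The space $\mathcal A(Y,\cX)$ corresponds to the alternating matrices that are constant on each block $X_a\times X_b$.

For each $\cX$ in our family, choose a representative $r(x)$ of the part of $x$, and put $\beta^\cX_{xy}=\beta_{r(x)r(y)}$. The function of triples belonging to $\beta^\cX$ is $\omega^\cX$. Hence $\beta-\sum\beta^\cX$ has the form $(\epsilon_x-\epsilon_y)$. It vanishes within clusters, so $\epsilon$ is constant on clusters. This proves
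\[
\Psi(B)\in\mathcal T(Y)+\sum_\cX\mathcal A(Y,\cX).
\]
By Lemma~\ref{lem:transport}(i) and (iii), $B$ is an $F$-linear combination of relations (R2) and (R3). These and $B$ are defined over $\K$, so $B$ is a $\K$-linear combination of them. Together with Lemma~\ref{lem:transport}(ii), we get $\Rel(H)=\mathcal T(H)+\sum_\cX\mathcal A(H,\cX)$, the sum now running over all symmetric partitions.

\emph{Step 4: the dimension.} By Lemma~\ref{lem:transport}, $\dim_\K\Rel(H)$ is the $F$-dimension of $\mathcal T(Y)+\sum_\cX\mathcal A(Y,\cX)$. Apply the map $\beta\mapsto\omega$ to this space. Its kernel is $\mathcal T(Y)$, of dimension $c-1$. The image of $\mathcal A(Y,\cX)$ has dimension $\binom{|\cX|}2-(|\cX|-1)=\binom{|\cX|-1}2$, and it consists of functions supported on the triples separated by $\cX$. This image grows under refinement, so only $\cX\in\mathfrak X$ are needed. By Lemma~\ref{lem:refine}(ii), distinct members of $\mathfrak X$ separate no common triple. Their images therefore form a direct sum, and
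\[
\dim\Rel(H)=c-1+\sum_{\cX\in\mathfrak X}\binom{|\cX|-1}2 .\qedhere
\]
\end{proof}

\subsection{The combinatorial canonical form and principal minors}
Let $\bar L$ be a nonsingular LM-matrix in CCF. Its blocks $M_1,\dots,M_p$ index both rows and columns. Let $N_Q$ and $N_T$ be the sets of numeric and symbolic columns, and put $m_a=|M_a\cap N_T|$. We use the following facts from \cite[Thm.~4.4.4]{Mur00}, in the conventions of \cite[Sec.~2.1]{KTV26}. The diagonal blocks are nonsingular, and $\bar L[M_a,M_b]=\mathbf 0$ unless $M_a\preceq M_b$. On sets of rows, the function
\[
\varphi(I)=\rank\bar L[I,N_Q]+|\{j\in N_T\mid\bar L[I,\{j\}]\neq\mathbf 0\}|-|I|
\]
is nonnegative, and each of its zeros is a union of blocks that is closed upwards under $\preceq$.

\begin{cor}\label{cor:ccf}
\textnormal{(i) \cite[Thm.~A]{KTV26}} The block $\bar L^{-1}[M_a,M_b]$ has no zero entry if $M_a\preceq M_b$, and is zero otherwise.

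\textnormal{(ii)} The components of $\cD$ consist of the rows and symbolic columns of the blocks with $m_a>0$. The first term of \eqref{eq:dim} is $\sum_{M_a\preceq M_b}|M_a|\,m_b$.

\textnormal{(iii)} The relations \textnormal{(R1)} span the same space as the zero blocks in \textnormal{(i)} together with $\bar L^{-1}\bar L[\,\cdot\,,N_Q]=\Id[\,\cdot\,,N_Q]$. These are all the affine relations if and only if the variables of each diagonal block form at most one cluster.
\end{cor}

\begin{proof}
The matrices whose $(a,b)$ block vanishes unless $M_a\preceq M_b$ form an algebra, which contains $L_0$, $T$ and $H$. So every arc of $\cD$ goes weakly upwards in the block order. Since $H[M_a,M_a]$ is invertible, each column in $M_a$ has an arc to a row in $M_a$.

Fix a row $i\in M_a$, and let $I$ and $J$ be the sets of rows and columns reachable from $i$. Then $J$ is the set of symbolic columns with a variable in a row of $I$. The rows of $H$ indexed by $J$ are linearly independent, are supported in $I$, and annihilate $\bar L[\,\cdot\,,N_Q]$. Hence $\rank\bar L[I,N_Q]\le|I|-|J|$, and so $\varphi(I)=0$. Therefore $I$ contains every $M_b\succeq M_a$. Each symbolic column has a variable in its diagonal block, so $J$ contains the symbolic columns of these blocks. This proves (ii), and (i) follows from Lemma~\ref{lem:walks}(i).

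Thus (R1) says that $Z$ lies in the above algebra and has zero columns $N_Q$. Substituting $Z=L_0\bar L^{-1}L_0-L_0$ gives the first claim of (iii). The second follows from \eqref{eq:dim}.
\end{proof}

\begin{example}\label{ex:lm}
Let $N\in\K^{3\times3}$ be invertible with no zero entry, and let $D_1,D_2$ be diagonal matrices of distinct variables. Consider
\[
L=\begin{pmatrix}D_1&\Id\\ D_2&N^{-1}\end{pmatrix}.
\]
At the base point $D_1=\Id$, $D_2=\mathbf 0$, the rows of $H$ for the symbolic columns form the matrix $[\,\Id\mid -N\,]$. There is one component, containing all rows, and it has three clusters. So the CCF has a single block, and all $36$ entries of $L^{-1}$ are nonzero for every such $N$.

The partition into the three clusters is symmetric exactly when $N_{12}N_{23}N_{31}=N_{21}N_{32}N_{13}$. The dimension \eqref{eq:dim} is then $18-2-1=15$, and it is $16$ otherwise. For symmetric $N$, the extra relation reflects the symmetry of the lower right block $(N^{-1}-D_2D_1^{-1})^{-1}$ of $L^{-1}$.
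\end{example}

\begin{cor}\label{cor:pm}
Let $H\in\K^{n\times n}$ and $T=\diag(t_1,\dots,t_n)$. The kernel at $H$ of the differential of the principal minor map is spanned by \textnormal{(R1)--(R3)}, and the rank of the differential is \eqref{eq:dim}. If $H$ is irreducible, the rank is
\[
n^2-n+1-\sum_{\cX\in\mathfrak X}\binom{|\cX|-1}2 .
\]
\end{cor}

\begin{proof}
Up to sign, the coefficients of $\det(\Id-HT)$ are the principal minors of $H$. Its derivative in the direction $B$ is $-\det(\Id-HT)\tr(BZ)$. So the kernel is $\Rel(H)$. Each cluster contains exactly one variable.
\end{proof}

For instance, at an irreducible symmetric matrix the kernel has dimension $\binom n2$, while the fiber is a single diagonal similarity class \cite{ES80}, of dimension $n-1$.

\begin{remark}
The theorem also covers pencils $L=L_0-\sum_kt_ku_kv_k^\top$ with $L_0$ invertible. Let $\mathbf u,\mathbf v$ have columns $u_k,v_k$, and put $H=L_0^{-1}$. Then $L^{-1}=H+H\mathbf uZ\mathbf v^\top H$, where $Z$ is formed from $\mathbf v^\top H\mathbf u$ and $\diag(t_k)$. So $\tr(BL^{-1})$ is constant if and only if $\mathbf v^\top HBH\mathbf u\in\Rel(\mathbf v^\top H\mathbf u)$.
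\end{remark}

\section{Reaction networks}\label{sec:RN}

\subsection{Responses and buffering structures}
Consider a network with species set $\bM$, reaction set $\bE$, stoichiometric matrix $S$ and dynamics $\dot{\mathbf x}=S\mathbf r(\mathbf x)$. As in \cite{KTV26}, we replace the Jacobian matrix of $\mathbf r$ by the sparse generic matrix $R$, which has a variable $r_{\rho m}$ when species $m$ is an input of reaction $\rho$. Let the columns of $C$ be a basis of $\ker S$, and let the rows of $W$ be a basis of the left kernel of $S$. The conserved quantities are the entries of $W\mathbf x$. The square matrix
\[
A=\begin{pmatrix}R&C\\ W&\mathbf 0\end{pmatrix}
\]
is mixed; see \cite{OM17} for its use in sensitivity analysis.

The matrix $A$ is block triangular with respect to the flags given by $\ker W=\im S$ and $\ker S$. The diagonal blocks are $C$, $W$ and the map $\im S\to\R^\bE/\ker S\cong\im S$ induced by $R$. Hence $\det A$ is a nonzero constant multiple of the \emph{reduced Jacobian determinant} $\det(SR|_{\im S})$. We assume throughout that it is not zero. We fix a nonsingular real specialization $A_0$, with upper left block $R_0$, as the base point defining $H$ and $\cD$.

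Perturb the rates by $\alpha\in\R^\bE$ and the conserved quantities by $\tau$. To first order, the concentration response $\delta\mathbf x$ and the flux response $\delta\mathbf j=\alpha+R\,\delta\mathbf x$ of an equilibrium satisfy $S\,\delta\mathbf j=0$ and $W\delta\mathbf x=\tau$. Writing $\delta\mathbf j=-C\mu$, we get
\begin{equation}\label{eq:response}
\begin{pmatrix}\delta\mathbf x\\ \mu\end{pmatrix}=A^{-1}\begin{pmatrix}-\alpha\\ \tau\end{pmatrix}.
\end{equation}
A \emph{kinetics-independent identity} is an affine relation with real coefficients among the derivatives of the $x_m$ and $j_\rho$ with respect to $\alpha$ and $\tau$ that holds identically in the variables $r_{\rho m}$.

A subnetwork $(\bM',\bE')$ is \emph{output-complete} if $\bE'$ contains every reaction with an input in $\bM'$. In that case every specialization of $A$ maps
\[
\mathcal P=\R^{\bM'}\oplus\{\mu\mid C\mu\in\R^{\bE'}\}\qquad\text{into}\qquad\mathcal P'=\R^{\bE'}\oplus W\R^{\bM'},
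\]
so $\dim\mathcal P\le\dim\mathcal P'$. If equality holds, the subnetwork is a \emph{buffering structure} \cite{OM16,OM17}. Then $A^{-1}$ maps $\mathcal P'$ to $\mathcal P$, which is the \emph{law of localization}.

\begin{lemma}\label{lem:ancestors}
Let $v$ be a species or a reaction. The species and reactions from which $v$ can be reached in $\cD$ form a buffering structure $(\bM',\bE')$.
\end{lemma}

\begin{proof}
If $m\in\bM'$ is an input of $\rho$, then $\rho\to m\leadsto v$. So the subnetwork is output-complete. Let $\rho\in\bE'$ and write $A_0^{-1}e_\rho=(\xi,\mu)$. If $\xi_m\neq0$, then $m\to\rho\leadsto v$. Hence $\xi\in\R^{\bM'}\cap\ker W$, and $C\mu=e_\rho-R_0\xi\in\R^{\bE'}$. Since $A_0^{-1}$ is injective,
\[
|\bE'|\le\dim(\R^{\bM'}\cap\ker W)+\dim(\R^{\bE'}\cap\ker S).
\]
This is the inequality $\dim\mathcal P'\le\dim\mathcal P$.
\end{proof}

\subsection{Kinetics-independent identities}\label{sec:identities}
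The rows of $W$ have no outgoing arcs in $\cD$, and the columns of $C$ have no incoming arcs. So each cluster $P$ consists of species $\bM_P$ and reactions $\bE_P$.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:network}
The kinetics-independent identities are exactly the linear combinations of the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The equations $S\,\delta\mathbf j=0$ and $W\delta\mathbf x=\tau$, and the summation relations: if $\alpha\in\ker S$ and $\tau=0$, then $\delta\mathbf x=0$ and $\delta\mathbf j=\alpha$.
\item The law of localization, for each buffering structure.
\item For each cluster $P$, the trace identity
\[
\sum_{\rho\in\bE_P}\frac{\partial j_\rho}{\partial\alpha_\rho}-\sum_{m\in\bM_P}\sum_\ell W_{\ell m}\frac{\partial x_m}{\partial\tau_\ell}=|\bE_P|-|\bM_P|.
\]
\item The relations \textnormal{(R3)} for $Z=A_0A^{-1}A_0-A_0$.
\end{enumerate}
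Moreover, $\partial x_m/\partial\alpha_\rho\neq0$ if and only if $m\leadsto\rho$, if and only if every buffering structure containing $\rho$ contains $m$.
\end{theorem}

\begin{proof}
The last statement follows from Lemma~\ref{lem:walks}(i), the law of localization, and Lemma~\ref{lem:ancestors} with $v=\rho$.

By \eqref{eq:response}, the identities modulo $S\,\delta\mathbf j=0$ are the affine relations among the entries of $Y=A^{-1}$. So we only have to translate (R1) and (R2).

For a row of $W$, the relations (R1) say that $W\delta\mathbf x=\tau$. For a column of $C$, they are the summation relations. Now let $\rho\not\leadsto m$, and take the buffering structure of Lemma~\ref{lem:ancestors} with $v=m$. It contains $m$ but not $\rho$. Hence $A_0e_m\in\mathcal P'$, the form $e_\rho^\top A_0$ vanishes on $\mathcal P$, and $(A_0)_{\rho m}=0$. The relation $Z_{\rho m}=0$ therefore reads $(e_\rho^\top A_0)\,Y\,(A_0e_m)=0$, which is an instance of (ii).

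Since $HZ=YA_0-\Id$ and $ZH=A_0Y-\Id$, relation (R2) reads
\[
\sum_{\rho\in\bE_P}(A_0Y)_{\rho\rho}-\sum_{m\in\bM_P}(YA_0)_{mm}=|\bE_P|-|\bM_P|.
\]
Consider the terms $(R_0)_{\rho m}Y_{m\rho}$. They cancel if $\rho$ and $m$ both lie in $P$. If exactly one of them does and $(R_0)_{\rho m}\neq0$, then the variable arc $\rho\to m$ lies in no component. In that case $m\not\leadsto\rho$, and $Y_{m\rho}=0$ is an instance of (ii). The remaining terms, which involve $C$ and $W$, give (iii) by \eqref{eq:response}.
\end{proof}

\begin{example}
Consider the cycle $X_1\to X_2\to\dots\to X_n\to X_1$ with $n\ge3$, where reaction $i$ consumes $X_i$. Here $R=\diag(r_1,\dots,r_n)$, and $C$ and $W^\top$ are all-ones vectors. For $R_0=\Id$, all off-diagonal entries of $H[\bM,\bE]$ equal $-1/n$. So there is one component with $n$ clusters, and the partition into clusters is symmetric. There is no nontrivial buffering structure.

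With $w_i=1/r_i$, all fluxes respond by $\delta j=(\tau+\sum_iw_i\alpha_i)/\sum_iw_i$, and $\delta x_i=w_i(\delta j-\alpha_i)$. Beyond (i), the identities are generated by
\[
\frac{\partial j_i}{\partial\alpha_i}=\frac{\partial x_i}{\partial\tau}\qquad\text{and}\qquad\frac{\partial x_i}{\partial\alpha_k}=\frac{\partial x_k}{\partial\alpha_i}.
\]
They reduce the dimension \eqref{eq:dim} from $n^2$ to $\binom{n+1}2$.
\end{example}

Parts of Thm.~\ref{thm:network} have a long history. The relations (i) belong to metabolic control analysis, in the general form due to Reder \cite{Red88}, and the relations (ii) are due to Okada and Mochizuki \cite{OM16,OM17}. The last statement of the theorem is \cite[Thm.~B]{KTV26} when there are no conserved quantities. In general it is a form of the characterization by labeled buffering structures in \cite{HGK23}. Those two results decide the vanishing of individual responses. The new assertion is that (i)--(iv) exhaust all linear identities among them.

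\subsection{The Jacobian determinant}
Without conserved quantities, a buffering structure satisfies $\rank S[\bM,\bE']=|\bM'|$, and the next statement is the factorization criterion of \cite{KTV26}.

\begin{prop}\label{prop:factor}
The polynomial $\det(SR|_{\im S})$ is reducible if and only if there is a buffering structure $(\bM',\bE')$ with $0<\rank S[\bM,\bE']<\rank S$.
\end{prop}

\begin{proof}
A buffering structure gives a factorization $\det A=f'f''$, where $f'$ comes from the map $\mathcal P\to\mathcal P'$ and $f''$ from the quotient. The factor $f'$ involves only variables $r_{\rho m}$ with $m\in\bM'$, and $f''$ only those with $m\notin\bM'$. Up to a constant, $f'$ is the determinant of the map $\R^{\bM'}\cap\ker W\to\R^{\bE'}/(\R^{\bE'}\cap\ker S)$ induced by $R$. So it is homogeneous of degree $\rank S[\bM,\bE']$. Since $\det A$ has degree $\rank S$, the condition is sufficient.

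For the converse, we recall why irreducible factors correspond to components, cf.~\cite[Thm.~4.5.6]{Mur00}. Ordering the vertices by components gives $\det(\Id-HT)=\prod_Kf_K$, where $f_K$ involves only the variables inside $K$. For variables $x,y$ inside $K$, \eqref{eq:derivative} gives
\[
\partial_xf_K/f_K=-G_{xx}\ne0,\qquad \partial_y(\partial_xf_K/f_K)=-G_{xy}G_{yx}\neq0 .
\]
So all these variables occur, and $f_K$ is not a product of nonconstant polynomials in disjoint sets of variables. As $f_K$ has degree at most one in each variable, it is irreducible.

If $\det A$ is reducible, there are thus two components $K,K'$, and we may assume that $K$ cannot be reached from $K'$. Apply Lemma~\ref{lem:ancestors} to a vertex of $K$. The variables inside $K$ occur in $f'$, and those inside $K'$ occur in $f''$. Hence both factors have positive degree.
\end{proof}

\section{Computations}\label{sec:comp}
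Expanding $L^{-1}$ can produce exponentially many monomials, and there can be exponentially many symmetric partitions. Neither is needed to find the relations.

\begin{prop}
Suppose $|\K|>|\cR||\cC|+2$. Given $H$ and $V$, a basis of $\Rel(H)$ can be computed deterministically with polynomially many operations.
\end{prop}

\begin{proof}
Only (R3) needs an argument, and we may assume that $\cD$ is a single component. For each $(i,j)\in V$ in turn, replace $H$ by $H+\lambda He_ie_j^\top H$. Choose $\lambda\neq0$ so that $1+\lambda H_{ji}\ne0$ and no nonzero entry becomes zero. The new matrix is the value of $Y$ when $t_{ij}=\lambda/(1+\lambda H_{ji})$ and all other variables vanish. The computation in Lemma~\ref{lem:transport}(iii) applies to this specialization in both directions, so the symmetric partitions and their relations correspond. As in Warshall's transitive closure algorithm, after one pass the matrix has no zero entry. Form $G$ from it and fix a root.

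For each pair $x,y\in V^*$, compute the smallest module $U\ni x,y$ that is a union of clusters, if there is one. This is done by repeatedly adding the cluster of any element that violates the conditions. Then compute the finest partition of $U$ into modules that are unions of clusters and are not joined by red pairs. This is done by starting from the clusters and making forced merges. Adding the part $V\setminus U$ gives a symmetric partition $\cX_{xy}$, by Lemma~\ref{lem:refine}(i).

Let $\cX\in\mathfrak X$, and let $x\in X_a$ and $y\in X_b$ lie in distinct non-root parts. Then $U$ exists and avoids the root part of $\cX$, and on $U$ the partition $\cX_{xy}$ refines $\cX$. So both separate $0,x,y$, and $\cX$ refines $\cX_{xy}$ by Lemma~\ref{lem:refine}(ii). Hence $X_a$ and $X_b$ are parts of $\cX_{xy}$. Modulo (R2), the relations for $\cX$ are spanned by those for pairs of non-root parts. So the partitions $\cX_{xy}$ supply a spanning set of polynomial size.
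\end{proof}

\section{Discussion}\label{sec:disc}
Thm.~\ref{thm:A} describes the affine span of the inverses of a mixed matrix. The zero relations depend only on reachability, and the trace relations only on how the variables are grouped within each component. The reciprocity relations depend in addition on identities among the numerical entries, as Example~\ref{ex:lm} shows.

Two questions lie outside our results. First, we do not determine the nonlinear polynomial relations among the entries of $L^{-1}$. Second, the independence of the variables is essential, since it underlies \eqref{eq:derivative}. Under mass-action kinetics the derivatives $r_{\rho m}$ at an equilibrium are dependent. The identities of Thm.~\ref{thm:network} still hold at nondegenerate equilibria, but we do not claim that they are complete there. Degeneracy for such systems is studied combinatorially in \cite{CK26}, and it would be interesting to know whether those methods can also describe all linear identities.

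\end{document}
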